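\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[center]{titlesec}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bb}{\mathbb}
\newcommand{\ca}{\mathcal}

\begin{document}
\title{\textbf{Sharp Multilinear Hardy-Littlewood-Sobolev Inequalities on Heisenberg Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the best constant and all extremizers of the conformally invariant $N$-linear Hardy-Littlewood-Sobolev inequality, $N\ge3$, in two ranges of exponents. The first is an explicit interval of equal exponents on the complex Heisenberg group. The second is a neighbourhood of the threshold of integrability, for every $N$ and for unequal exponents, on all complex, quaternionic and octonionic Heisenberg groups. No rearrangement is used. A sharp trace inequality for the intertwining operators of the CR sphere and a sharp multilinear Log-Sobolev inequality follow.
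\end{abstract}

\section{Introduction}
On a Heisenberg group $G$ of homogeneous dimension $Q$, the conformally invariant $N$-linear Hardy-Littlewood-Sobolev inequality (HLS) reads
\[
\Big|\int_{G^N}\prod_{i<j}|u_i^{-1}u_j|^{-\lambda_{ij}}\prod_i f_i(u_i)\,du_i\Big|\lesssim\prod_i\|f_i\|_{p_i},
\qquad \frac1{p_i}=1-\frac1{2Q}\sum_{j\ne i}\lambda_{ij}.
\]
On Euclidean space its sharp form is due to Lieb \cite{lieb} for $N=2$ and to Beckner \cite{beckner} for all $N$. Morpurgo \cite{morpurgo} obtained from inequalities of this kind the extremal metrics for traces of conformally invariant operators. The multilinear theory rests on the rearrangement inequality of Brascamp, Lieb and Luttinger \cite{bll}, which is not available on Heisenberg groups.

For $N=2$, Frank and Lieb \cite{fl} overcame this obstacle on the complex Heisenberg group. Christ, Liu and Zhang treated the quaternionic groups for $\lambda\ge4$ \cite{clzq} and the octonionic group for $\lambda\ge12$ \cite{clzo}. Wang and Yang \cite{wy} treated all groups of Heisenberg type for $Q-2<\lambda<Q$. These proofs end with the study of a single quadratic form, so they are bilinear in an essential way. The trilinear forms are known in representation theory \cite{bkz}. As far as we know, however, no sharp constant has been found when the graph $\{ij:\lambda_{ij}>0\}$ contains a cycle. (For a tree one can iterate the bilinear inequality.)

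We prove that the extremizers are exactly
\[
f_i=\big((1+|z|^2)^2+|t|^2\big)^{-\frac{Q}{2p_i}},\qquad 1\le i\le N,
\]
up to constant factors and one common translation and dilation, in two situations. One is $G=\bb C^n\times\bb R$ with all $\lambda_{ij}$ equal to a number between $4+(3-\sqrt5)n$ and $2Q/N$. The other is any complex, quaternionic or octonionic group, with any $N$ and with exponents close to the threshold at which the integral diverges as all $N$ points collide. We do not reach the whole admissible range, and groups of Heisenberg type without a full conformal group are not considered.

From \cite{fl} we take the \emph{zero center-mass} condition and the second variation, and from Hang and Wang \cite{hw} the use of subcritical maximizers. The new part is the reversal of the second-variation inequality. Near the threshold it comes from hypercontractivity of two-point marginals. In the explicit range, the Casimir operator of $SU(n+1,1)$ turns the $N$-linear expression into an average of quadratic forms, each with a weight having poles at the other $N-2$ points. Convexity and conformal covariance reduce any number of poles to one. That pole is sent to infinity, where the form can be estimated by the Fourier transform.

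\section{Sharp Multilinear HLS and Related Inequalities}
Let $\bb F$ be $\bb C$, $\bb H$ or $\bb O$ and let $n\ge1$, with $n=1$ if $\bb F=\bb O$. The group $G=\bb F^n\times\im\bb F$ has the law and norm
\[
(z,t)(z',t')=(z+z',t+t'+2\im z\cdot\bar z'),\qquad |(z,t)|=(|z|^4+|t|^2)^{\frac14},
\]
and $Q=(n+2)\dim_{\bb R}\bb F-2$. For $u=(z,t)$ put
\[
w=|z|^2-t,\qquad h(u)=|1+w|^2,\qquad c_G=\int_Gh^{-Q/2}du .
\]
Let $S$ be the unit sphere of $\bb F^{n+1}$, with its uniform \emph{probability} measure $d\zeta$. The Cayley transform $\ca C(u)=(1+w)^{-1}(2z,1-w)$ maps $G$ onto $S$ minus the south pole and has Jacobian $c_G^{-1}h^{-Q/2}$. Define $d_S$ by
\begin{equation}\label{dr}
d_S(\ca Cu,\ca Cv)=h(u)^{-\frac14}h(v)^{-\frac14}|v^{-1}u|.
\end{equation}
For $\bb F=\bb C$ we have $c_G=\pi^{n+1}/(4^nn!)$ and $2d_S(\zeta,\eta)^2=|1-\zeta\cdot\bar\eta|$.

We use the following standard facts \cite{cdkr,fl,clzq,clzo}. The function $d_S\le1$ is a quasi-distance, invariant under a transitive group of rotations. Its balls of radius $r\le1$ have measure comparable to $r^Q$, and $|\zeta-\eta|\lesssim d_S(\zeta,\eta)$. Every $\tau$ in the conformal group $Aut(S)$ satisfies
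\begin{equation}\label{cov}
d_S(\tau\zeta,\tau\eta)^{2Q}=|J_\tau(\zeta)|\,|J_\tau(\eta)|\,d_S(\zeta,\eta)^{2Q}.
\end{equation}
For a unit vector $e\in\bb F^{n+1}$ let $x_e(\zeta)=\re\zeta\cdot\bar e$. A conjugate of the dilation group is a one-parameter group $\tau^e_s\subset Aut(S)$ with
\begin{equation}\label{jac}
\partial_s|J_{\tau^e_s}|\big|_{s=0}=-Qx_e .
\end{equation}
Finally, for every probability density $\rho$ on $S$ there is $\tau\in Aut(S)$ with $\int_S\zeta\,|J_\tau|\,\rho\circ\tau\,d\zeta=0$ (see \cite{fl} and \cite[Lemma 3.1]{clzo}).

Fix $N\ge3$. For a symmetric array $\lambda=(\lambda_{ij})_{i\ne j}$ and $I\subset[N]=\{1,\dots,N\}$ write
\[
\lambda(I)=\sum_{i<j,\ i,j\in I}\lambda_{ij},\qquad K_\lambda(\zeta_1,\dots,\zeta_N)=\prod_{i<j}d_S(\zeta_i,\zeta_j)^{-\lambda_{ij}} .
\]
Suppose that $\lambda_{ij}\ge0$, that the graph $\{ij:\lambda_{ij}>0\}$ is connected, that $\sum_j\lambda_{ij}<2Q$ for each $i$, and that $\lambda(I)<Q(|I|-1)$ whenever $2\le|I|<N$. We call $\lambda$ \emph{admissible} if $\lambda([N])<Q(N-1)$, and \emph{critical} if $\lambda([N])=Q(N-1)$. In both cases we set
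\begin{equation}\label{exp}
\frac1{p_i}=1-\frac1{2Q}\sum_{j\ne i}\lambda_{ij},\qquad
\sigma=\sum_i\frac1{p_i}-1=N-1-\frac{\lambda([N])}Q,\qquad
\theta_i=\frac1{(1+\sigma)p_i}.
\end{equation}
Thus $1<p_i<\infty$, $\sum\theta_i=1$, and $\sigma>0$ in the admissible case.

\begin{thm}\label{t-hls}\emph{[Sharp Multilinear HLS on Heisenberg Groups]}\\
For each $G$ and each critical array $\lambda^*$ there is $\varepsilon^*>0$ such that the following holds. Let $\lambda$ be admissible, and assume one of the two conditions
\begin{itemize}
\item[\emph{(A)}] $\bb F=\bb C$ and all $\lambda_{ij}$ equal $\ell$, where $4+(3-\sqrt5)n<\ell<2Q/N$;
\item[\emph{(B)}] $\bb F$ is arbitrary and $\max|\lambda_{ij}-\lambda^*_{ij}|<\varepsilon^*$.
\end{itemize}
Then for all $f_i\in L^{p_i}(G)$,
\begin{equation}\label{hls}
\Big|\int_{G^N}\prod_{i<j}|u_i^{-1}u_j|^{-\lambda_{ij}}\prod_if_i(u_i)\,du_i\Big|\le C_\lambda\prod_i\|f_i\|_{p_i}
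\end{equation}
with sharp constant $C_\lambda=c_G^{\lambda([N])/Q}\int_{S^N}K_\lambda$. Nonzero functions give equality if and only if
\[
f_i(u)=c_i\,h\big(\delta(u_0^{-1}u)\big)^{-\frac{Q}{2p_i}},\qquad 1\le i\le N,
\]
with $c_i\in\bb C\setminus\{0\}$, one point $u_0\in G$ and one dilation $\delta$.
\end{thm}

Put $\tilde f_i=|J_{\ca C^{-1}}|^{1/p_i}f_i\circ\ca C^{-1}$. By (\ref{dr}) and the Iwasawa decomposition of $Aut(S)$, Theorem \ref{t-hls} is equivalent to the next statement.

\begin{thm}\label{t-shls}\emph{[Sharp Multilinear HLS on Spheres]}\\
Under \emph{(A)} or \emph{(B)}, for all $f_i\in L^{p_i}(S)$,
\begin{equation}\label{shls}
\Big|\int_{S^N}K_\lambda\prod_if_i(\zeta_i)\,d\zeta_i\Big|\le C'_\lambda\prod_i\|f_i\|_{p_i},\qquad C'_\lambda=\int_{S^N}K_\lambda .
\end{equation}
Nonzero functions give equality if and only if $f_i=c_i|J_\tau|^{1/p_i}$ with one $\tau\in Aut(S)$.
\end{thm}

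The proof occupies the next section.\\
\textbf{Remark:}
\begin{itemize}
\item By (\ref{cov}), both sides of (\ref{shls}) are unchanged by the simultaneous substitution $f_i\mapsto f_i^\tau=|J_\tau|^{1/p_i}f_i\circ\tau$. So the extremizer is unique modulo this action and constant factors.
\item The interval in (A) is nonempty for $N=3$, $n\ge5$, for $N=4$, $n\ge13$, and for $N=5$, $n\ge89$. For $N=3$ and large $n$ it makes up about $43\%$ of the admissible interval $0<\ell<2Q/3$.
\item The array $\lambda^*_{ij}=2Q/N$ is critical. Hence (B) gives an open set of exponents for every $N$ on every group, including the octonionic one. We do not compute $\varepsilon^*$.
\item For $N=3$ in (A), the constant is the trace of the cube of the operator with kernel $d_S^{-\ell}$; compare \cite{ckop}. With $\alpha=\ell/4$, the eigenvalues found in \cite{fl} give
\[
C'_\lambda=\sum_{j,k\ge0}\frac{(j+n-1)!\,(k+n-1)!\,(j+k+n)}{n!\,(n-1)!\,j!\,k!}
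\left(\frac{4^{\alpha}n!\,\Gamma(n+1-2\alpha)\,\Gamma(j+\alpha)\,\Gamma(k+\alpha)}{\Gamma(\alpha)^2\,\Gamma(j+n+1-\alpha)\,\Gamma(k+n+1-\alpha)}\right)^3 .
\]
\end{itemize}

We turn to two consequences. On the CR sphere, let $\ca A_d$ be the intertwining operator of order $d\in(0,Q)$. Its inverse has kernel $c_d\,d_S^{d-Q}$ with $c_d>0$, see \cite{bfm}. If the standard contact form is multiplied by $e^\varphi$, with $\varphi$ smooth, the volume element is multiplied by $e^{Q\varphi/2}$ and the operator becomes $\ca A_d^\varphi=e^{-\frac{Q+d}4\varphi}\ca A_d\,e^{\frac{Q-d}4\varphi}$. The following is a CR counterpart of the trace inequalities in \cite{morpurgo}.

\begin{thm}\emph{[Sharp Trace Inequality]}\\
Let $\bb F=\bb C$ and $Q/3<d<(\sqrt5-1)n-2$. If $\int_Se^{Q\varphi/2}=1$, then
\[
\tr(\ca A^\varphi_d)^{-3}\le\tr\ca A_d^{-3},
\]
with equality if and only if $e^{Q\varphi/2}=|J_\tau|$ for some $\tau\in Aut(S)$.
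\end{thm}
\begin{proof}
Let $\ell=Q-d$ and $f=e^{d\varphi/2}$. Then $(\ca A_d^\varphi)^{-1}$ is unitarily equivalent to $f^{1/2}\ca A_d^{-1}f^{1/2}$. The trace of its cube is $c_d^3\int_{S^3} K_\lambda\, f(\zeta_1)f(\zeta_2)f(\zeta_3)$. To justify this, use the smooth kernels $|1-r\zeta\cdot\bar\eta|^{-\ell/2}$. As $r\uparrow1$ they increase as quadratic forms, and they are dominated by a multiple of $d_S^{-\ell}$. Now apply case (A) with $N=3$ and $p_i=Q/d$.
\end{proof}

At critical exponents we obtain a Log-Sobolev inequality, with no further restriction. Put
\begin{equation}\label{D}
D(\zeta_1,\dots,\zeta_N)=1-\Big|\sum_i\theta_i\zeta_i\Big|^2=\sum_{i<j}\theta_i\theta_j|\zeta_i-\zeta_j|^2 .
\end{equation}

\begin{thm}\emph{[Sharp Multilinear Log-Sobolev Inequality]}\\
Let $\bb F$ be arbitrary and let $\lambda$ be critical. Every smooth positive $\rho$ with $\int_S\rho=1$ satisfies
\[
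\int_{S^N}K_\lambda\Big(\sum_i\theta_i\rho(\zeta_i)-\prod_i\rho(\zeta_i)^{\theta_i}\Big)\ge\Big(\int_{S^N}DK_\lambda\Big)\int_S\rho\log\rho .
\]
The constant is finite and sharp, and $\rho=|J_\tau|$ gives equality.
\end{thm}
\begin{proof}
Apply case (B) to $\lambda'=(1-\varepsilon)\lambda$ and $f_i=\rho^{1/p_i}$, with $p_i,\sigma,\theta_i,D$ now those of $\lambda'$. The one-point marginals of $K_{\lambda'}$ are constant, so by (\ref{model}) below
\[
\int K_{\lambda'}\Big(\sum_i\theta_i\rho(\zeta_i)^{1+\sigma}-\prod_i\rho(\zeta_i)^{(1+\sigma)\theta_i}\Big)
\ge\frac{1+\sigma}\sigma\Big(\int DK_{\lambda'}\Big)\Big(\int_S\rho^{1+\sigma}-1\Big),
\]
with equality for $\rho=|J_\tau|$. The bracket on the left is $O(\sum d_S(\zeta_i,\zeta_j)^2)$, and so is $D$. This bound is integrable against $K_\lambda$ by Lemma \ref{l-pc}. Let $\varepsilon\to0$ and use dominated convergence.
\end{proof}

\section{Proof of Sharp Multilinear HLS}
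We work on $S$. For $\mathbf f=(f_1,\dots,f_N)$ put
\[
\Lambda(\mathbf f)=\int_{S^N}K_\lambda\prod_if_i(\zeta_i),\qquad
\Lambda_D(\mathbf f)=\int_{S^N}DK_\lambda\prod_if_i(\zeta_i),
\]
and let $M\in[C'_\lambda,\infty]$ be the best constant in (\ref{shls}). It suffices to treat nonnegative functions. Indeed, if $\mathbf f$ is an extremizer, then so is $(|f_i|)$, and $\prod f_i(\zeta_i)$ has constant argument.

\medskip\noindent\emph{Step 1:}\\
We first need boundedness and compactness of subcritical forms. The proof is power counting over nested clusters, as in \cite{weinberg}.

\begin{lem}\label{l-pc}
Let $\mu_{ij}\in\bb R$, $1<q_i\le\infty$ and $s(I)=\sum_{i\in I}1/q_i$. Suppose that
\begin{equation}\label{pc}
\mu(I)<Q\big(|I|-\max\{1,s(I)\}\big)\qquad\text{whenever }|I|\ge2 .
\end{equation}
Then $\int K_\mu\prod|f_i|\lesssim\prod\|f_i\|_{q_i}$. If all $q_i$ are finite, any form whose kernel is dominated by a finite sum of such $K_\mu$ is weakly sequentially continuous on $\prod L^{q_i}(S)$.
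\end{lem}
\begin{proof}
Normalize $\|f_i\|_{q_i}=1$ and let $\varrho$ be the measure with density $\sum_{q_i<\infty}|f_i|^{q_i}$. Given $N$ distinct points, start from $N$ singleton clusters. At step $k=1,\dots,N-1$, choose a closest pair $e_k$ of points lying in different clusters and merge these two clusters. Let $r_k$ be the least dyadic number not below the distance of $e_k$. Then $r_1\le\dots\le r_{N-1}\le r_N:=1$. Two points that first meet at step $k$ have distance comparable to $r_k$. So $K_\mu$ is comparable to $\prod r_k^{-m_k}$, where $m_k$ is the sum of $\mu_{ij}$ over those pairs.

Fix the sequences $(e_k)$ and $(r_k)$. Write $\bar s(I)=(1-s(I))_+$, and put $c_k=\bar s(I')+\bar s(I'')-\bar s(I'\cup I'')$ if step $k$ merges $I'$ and $I''$. For a cluster $I$ and a ball $B$, let $F_I(B)$ be the integral of $\prod_{i\in I}|f_i|$ over the configurations in $B^I$ in which $e_k$ has distance at most $r_k$ for every step $k$ used to build $I$. We claim that, if the radius of $B$ is at least these $r_k$, then
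\[
F_I(B)\lesssim\varrho(CB)^{s(I)}|B|^{\bar s(I)}\prod_kr_k^{Qc_k},
\]
where the product is over the same steps and $C$ depends only on $G$ and $|I|$.

For a singleton this is H\"older's inequality. Suppose $I=I'\cup I''$ is formed at step $k$. The configuration has diameter $O(r_k)$. It therefore lies in one of $O(|B|r_k^{-Q})$ balls $B_\nu$ of radius comparable to $r_k$, whose fixed dilates have bounded overlap and lie in a fixed dilate of $B$. Thus $F_I(B)\le\sum_\nu F_{I'}(B_\nu)F_{I''}(B_\nu)$. The claim follows by induction, because
\[
\sum_\nu\varrho(CB_\nu)^{s(I)}\lesssim\varrho(C'B)^{s(I)}\big(|B|r_k^{-Q}\big)^{\bar s(I)} .
\]

Take $B=S$. The chosen sequences contribute at most a constant times
\[
\prod_kr_k^{Qc_k-m_k}=\prod_k(r_k/r_{k+1})^{M_k},\qquad M_k=\sum_{j\le k}(Qc_j-m_j).
\]
By telescoping, $M_k$ is the sum of $Q(|I|-\max\{1,s(I)\})-\mu(I)$ over the clusters with $|I|\ge2$ present after step $k$. Hence $M_k>0$, and the sum over $(r_k)$ converges.

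Condition (\ref{pc}) persists when all $\mu_{ij}$ are increased by a small $\delta>0$. So the part of the form where some $d_S(\zeta_i,\zeta_j)<r$ has norm $O(r^\delta)$. The remaining part has a bounded kernel and is weakly sequentially continuous.
\end{proof}

Let $\lambda$ be admissible. With $q_i=p_i$ we have
\[
Q(|I|-s(I))=\lambda(I)+\tfrac12\sum_{i\in I,\ j\notin I}\lambda_{ij}.
\]
By connectedness, (\ref{pc}) then holds for every proper subset $I$, and it becomes an equality for $I=[N]$. Also $D\lesssim\sum_{k<l}d_S(\zeta_k,\zeta_l)^2$. Lemma \ref{l-pc} thus shows that $\Lambda$ is bounded and weakly continuous on $\prod L^{(1+\varepsilon)p_i}$ for every $\varepsilon>0$, and that $\Lambda_D$ is bounded and weakly continuous on $\prod L^{p_i}$.

\medskip\noindent\emph{Step 2:}\\
We next derive the second-variation inequality. For constant functions it will be an identity:
\begin{equation}\label{model}
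\int_{S^N}DK_\lambda=\frac\sigma{1+\sigma}\,C'_\lambda .
\end{equation}
To prove this, write $\log|J_{\tau_s^e}|=-Qsx_e+s^2R+O(s^3)$. The integrals $\int_S|J_{\tau^e_s}|$ and $\int K_\lambda\prod|J_{\tau^e_s}(\zeta_i)|^{1/p_i}$ do not depend on $s$, and the one-point marginals of $K_\lambda$ are constant. Compare the coefficients of $s^2$ and eliminate $\int R$. This gives
\[
\int K_\lambda\Big(\sum_i\frac{x_e(\zeta_i)}{p_i}\Big)^2=(1+\sigma)C'_\lambda\int_Sx_e^2 .
\]
Summing over a real orthonormal basis $\{e\}$ of $\bb F^{n+1}$ yields (\ref{model}).

\begin{lem}\label{l-sv}
For admissible $\lambda$ we have $M<\infty$, and there are $f_i\ge0$ with $\|f_i\|_{p_i}\le1$ and
\begin{equation}\label{sv}
\Lambda_D(\mathbf f)\ge\frac\sigma{1+\sigma}\,M .
\end{equation}
Every nonnegative extremizer with $\|f_i\|_{p_i}=1$ satisfies \emph{(\ref{sv})} after a conformal transformation. In case \emph{(A)} we have in addition $f_1=\dots=f_N$ in both statements.
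\end{lem}
\begin{proof}
Let $0<\varepsilon<\sigma$ and $q_i=(1+\varepsilon)p_i$. By Step 1, the norm $M_\varepsilon$ of $\Lambda$ on $\prod L^{q_i}$ is attained at some $f_i\ge0$ with $\|f_i\|_{q_i}=1$. Put $\rho_i=f_i^{q_i}$. We have $\Lambda(\mathbf f^\tau)=\Lambda(\mathbf f)$ and $\|f_i^\tau\|_{q_i}^{q_i}=\int|J_{\tau^{-1}}|^{-\varepsilon}\rho_i$. So $\sum_iq_i^{-1}\log\int|J_{\tau^{-1}}|^{-\varepsilon}\rho_i$ is minimal at the identity. By (\ref{jac}) this gives the zero center-mass condition
\begin{equation}\label{zero}
\sum_i\theta_i\int_S\zeta\rho_i(\zeta)\,d\zeta=0 .
\end{equation}

Let $\pi$ be the probability measure $M_\varepsilon^{-1}K_\lambda\prod f_i(\zeta_i)d\zeta_i$. Testing the inequality with $f_i\exp(sx_e/q_i)$ gives
\[
\log\int\exp\Big(s\sum_i\frac{x_e(\zeta_i)}{q_i}\Big)d\pi\le\sum_i\frac1{q_i}\log\int_S\exp(sx_e)\,\rho_i ,
\]
with equality at $s=0$. The first derivatives at $s=0$ agree, and they vanish by (\ref{zero}). The second derivatives give
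\[
\int\Big(\sum_i\frac{x_e(\zeta_i)}{q_i}\Big)^2d\pi\le\sum_i\frac1{q_i}\int_Sx_e^2\rho_i .
\]
Sum over $e$ to get $\int|\sum\theta_i\zeta_i|^2d\pi\le(1+\varepsilon)/(1+\sigma)$. That is,
\begin{equation}\label{sve}
\Lambda_D(\mathbf f)\ge\frac{\sigma-\varepsilon}{1+\sigma}\,M_\varepsilon .
\end{equation}

Now let $\varepsilon\to0$. We have $M_\varepsilon\le M$, and testing with bounded functions shows $M_\varepsilon\to M$. Since $\|f_i\|_{p_i}\le1$, the left side of (\ref{sve}) stays bounded, so $M<\infty$. A weak limit of the maximizers in $\prod L^{p_i}$ satisfies (\ref{sv}), because $\Lambda_D$ is weakly continuous.

For an extremizer with $\varepsilon=0$, we obtain (\ref{zero}) by centering the density $\sum\theta_if_i^{p_i}$ with a conformal map. The same computation then gives (\ref{sv}).

Finally, in case (A), let $\mathbf f$ be a normalized nonnegative maximizer for some $\varepsilon\ge0$ and put $g=f_1-f_2$. Expanding the square gives $\Lambda(g,g,f_3,\dots,f_N)\le0$. The kernel $|1-\zeta\cdot\bar\eta|^{-\ell/2}$ is a power series in $\zeta\cdot\bar\eta$ and $\eta\cdot\bar\zeta$ with all coefficients positive. It is therefore strictly positive definite on functions whose modulus has finite energy. Apply this to $g\prod_{l\ge3}d_S(\cdot,\zeta_l)^{-\ell}$ for almost every $(\zeta_3,\dots,\zeta_N)$. We get $g=0$, and by symmetry all $f_i$ agree.
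\end{proof}

\medskip\noindent\emph{Step 3:}\\
We prove case (B). Below, $c,C>0$ depend only on $G$ and $\lambda^*$, and $\lambda$ is admissible and close to $\lambda^*$. Let $\pi_1$ be the probability measure proportional to $DK_\lambda$. Its one-point marginals are uniform. Let $P_{ij}$ be the operator whose kernel is the density of its $(i,j)$ marginal, and let $\Pi f=\int_Sf$.

For small $\delta>0$ we have $DK_\lambda\le C\sum_{k<l}K_{\mu^{kl}}$, where $\mu^{kl}$ is obtained from $(\lambda^*_{ij}+\delta)$ by subtracting $2$ from the entry $kl$. These arrays satisfy (\ref{pc}) when two of the $q_i$ equal a number $r_0<2$ close to $2$ and the others are infinite. Moreover $K_\lambda\ge1$, and $\int D\,d\zeta_l\ge2\theta_i\theta_l$ for $l\notin\{i,j\}$. Hence $c\le\int DK_\lambda\le C$, the kernel of $P_{ij}$ is at least $c$, and
\[
\|P_{ij}-\Pi\|_{L^{r_0}\to L^{r_0'}}\le C,\qquad\|P_{ij}-\Pi\|_{L^2\to L^2}\le1-c .
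\]
The second bound holds because $P_{ij}-c\Pi$ is $1-c$ times a doubly stochastic operator. By interpolation there is $r\in(1,2)$, independent of $\lambda$, with $\|P_{ij}-\Pi\|_{L^r\to L^{r'}}\le r-1$.

The inequality of Ricard and Xu \cite{rx} states that $\|f\|_r^2\ge|\Pi f|^2+(r-1)\|f-\Pi f\|_r^2$ for $1<r\le2$. Together with the Cauchy-Schwarz inequality it gives
\begin{equation}\label{pair}
\int_SfP_{ij}g\le\|f\|_r\|g\|_r\qquad(f,g\ge0).
\end{equation}
(The principle that a spectral gap and an $L^r$--$L^{r'}$ bound imply hypercontractivity goes back to Glimm \cite{glimm}.)

The condition $\lambda([N]\setminus\{i\})<Q(N-2)$ says that $2\theta_i<1$. The polytope $\{0\le y_i\le1,\ \sum y_i=2\}$ has as vertices the indicators of pairs. So there are $\omega_{ij}=\omega_{ji}\ge0$ with $\sum_{i<j}\omega_{ij}=1$ and $\sum_j\omega_{ij}=2\theta_i$. With $g_i=f_i^{1/(2\theta_i)}$ we have
\[
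\prod_if_i(\zeta_i)=\prod_{i<j}\big(g_i(\zeta_i)g_j(\zeta_j)\big)^{\omega_{ij}} .
\]
H\"older's inequality with respect to $\pi_1$, (\ref{pair}) and (\ref{model}) now give
\[
\Lambda_D(\mathbf f)\le\frac\sigma{1+\sigma}\,C'_\lambda\prod_i\|f_i\|_{r_i},\qquad r_i=\frac r{2\theta_i}=\frac{r(1+\sigma)}2\,p_i .
\]
If $\varepsilon^*$ is small, then $r(1+\sigma)<2$, so $r_i<p_i$. Comparison with (\ref{sv}) shows that $M=C'_\lambda$. It also shows that $\|f_i\|_{r_i}=\|f_i\|_{p_i}$ for a centered extremizer, so every $f_i$ is constant. This proves case (B).

\medskip\noindent\emph{Step 4:}\\
From now on we assume (A). We have $Q=2n+2$, and we put
\[
\alpha=\frac\ell4,\qquad a=\alpha-1,\qquad\beta=n+1-\alpha=n-a,\qquad\gamma=n+1-(N-1)\alpha=\frac Q{2p},
\]
where $p$ is the common value of the $p_i$. The hypothesis implies
\begin{equation}\label{range}
\frac{3-\sqrt5}4\,n<a<\frac{n-2}3 .
\end{equation}
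For a fixed function $f$, abbreviate $\Lambda[g_1,g_2]=\Lambda(g_1,g_2,f,\dots,f)$. Sums over $e$ run over a real orthonormal basis of $\bb C^{n+1}$. The following theorem reverses (\ref{sv}).

\begin{thm}\label{t-isv}\emph{[Multilinear Inequality]}\\
Under \emph{(A)}, every nonzero $f\ge0$ in $L^p(S)$ satisfies
\[
\Delta(f):=\gamma\sum_e\Lambda[x_ef,x_ef]-\alpha\Lambda[f,f]\ge0,
\]
with equality if and only if $f$ is constant.
\end{thm}

Here $\theta_i=1/N$ and $1+\sigma=N\gamma/(n+1)$. So for $\mathbf f=(f,\dots,f)$,
\[
\frac\sigma{1+\sigma}\Lambda(\mathbf f)-\Lambda_D(\mathbf f)=\frac{N-1}{N\gamma}\,\Delta(f).
\]
If $\|f\|_p\le1$ and (\ref{sv}) holds, then $f\neq0$ and the left side is at most $0$. Theorem \ref{t-isv} forces $f$ to be constant and $M=\Lambda(\mathbf f)\le C'_\lambda$. By Lemma \ref{l-sv} this proves case (A), including the description of extremizers.

Theorem \ref{t-isv} rests on three lemmas. The first expresses $\Delta(f)$ through $df$.

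Give $\bb C^{n+2}$ the form $\langle x,y\rangle=x_0\bar y_0-\sum_{j\ge1}x_j\bar y_j$. Represent each $\zeta\in S$ by a null vector $\xi$, a nonzero multiple of $(1,\zeta)$ depending smoothly on $\zeta$. For a smooth real $f$ choose $f^\sharp\in\bb C^{n+2}$ with
\begin{equation}\label{sharp}
\langle f^\sharp,\xi\rangle=0,\qquad df=-\re\langle d\xi,f^\sharp\rangle .
\end{equation}
It is determined modulo $\bb R\xi$, and replacing $\xi$ by $c\xi$ replaces it by $f^\sharp/\bar c$. With primes denoting values at a second point $\zeta'$, define
\begin{equation}\label{Om}
\Omega_f(\zeta,\zeta')=\re\big[\langle f^\sharp,\xi'\rangle\langle f^{\sharp\prime},\xi\rangle-\langle\xi',\xi\rangle\langle f^\sharp,f^{\sharp\prime}\rangle\big].
\end{equation}
This does not depend on the choices made. It is bilinear in $df(\zeta)$ and $df(\zeta')$, and it vanishes for $\zeta=\zeta'$.

\begin{lem}\label{l-cas}\emph{[Casimir Identity]}\\
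For smooth real $f$,
\[
4\gamma\,\Delta(f)=\int_{S^N}K_\lambda\,\Omega_f(\zeta_1,\zeta_2)\prod_{l\ge3}f(\zeta_l).
\]
\end{lem}
\begin{proof}
The flow $\tau^e_s$ is generated by $X_e(\zeta)=e-(\zeta\cdot\bar e)\zeta$, whose divergence is $-Qx_e$. Let $Y$ run through the rotation fields $\zeta\mapsto A\zeta$, where $A$ runs through an orthonormal basis of $\mathfrak u(n+1)$ for the product $\frac12\re\tr AB^*$, together with the extra element $A=\sqrt2\,i\,\mathrm{Id}$. We first check that
\begin{equation}\label{cas}
\sum_eX_ef(\zeta)X_ef(\zeta')-\sum_YYf(\zeta)Yf(\zeta')=\Omega_f(\zeta,\zeta').
\end{equation}
Let $g\in\bb C^{n+1}$ be the tangential gradient of $f$. Then $c=g\cdot\bar\zeta$ is imaginary. We have $X_ef=\re(g+c\zeta)\cdot\bar e$, and $Yf$ is the scalar product of $A$ with $g\zeta^*-\zeta g^*$. So the left side of (\ref{cas}) is the real part of
\[
(g+c\zeta)\cdot\overline{(g'+c'\zeta')}-(\zeta'\cdot\bar\zeta)(g\cdot\bar g')+(g\cdot\bar\zeta')(g'\cdot\bar\zeta)-2c\bar c' .
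\]
Expanding (\ref{Om}) with $\xi=(1,\zeta)$ and $f^\sharp=(c,g)$ gives the same real part.

Next, $\sum x_eX_e=0$. Taking the divergence gives $\sum X_ex_e=Q$. The first relation also shows that $\sum X_e^2=-\sum X_e^*X_e$. By (\ref{cas}) at $\zeta=\zeta'$, the symmetric operators $\sum X_e^2$ and $\sum Y^2$ have the same quadratic form, so they coincide. Put $\pi_e=X_e-2\gamma x_e$. Since $Q-2\gamma=2(N-1)\alpha$,
\[
\sum_e\pi_e(x_ef)=2(N-1)\alpha f,\qquad\sum_e\pi_e^2=\sum_YY^2-4(N-1)\alpha\gamma .
\]
Conformal invariance and the symmetry of $\Lambda$ give $(N-1)\Lambda[g,Pf]=-\Lambda[Pg,f]$ for smooth $g$, whenever $P=\pi_e$ or $P=Y$. Therefore
\[
\sum_e\Lambda[x_ef,\pi_ef]=-2\alpha\Lambda[f,f],\qquad
\sum_e\Lambda[\pi_ef,\pi_ef]-\sum_Y\Lambda[Yf,Yf]=4\alpha\gamma\Lambda[f,f].
\]
Insert $X_ef=\pi_ef+2\gamma x_ef$ and use (\ref{cas}).
\end{proof}

The other two lemmas are proved on the group. We write the central variable as $it$ with $t\in\bb R$, so that $w=|z|^2-it$, and we put
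\[
W(u,u')=w+\bar w'-2z\cdot\bar z',\qquad Z_j=\partial_{z_j}+i\bar z_j\partial_t .
\]
Both are left invariant, and $|W|=|u'^{-1}u|^2$. With primes on fields that act in $u'$,
\begin{equation}\label{rules}
Z_jW=2(\bar z_j-\bar z_j'),\qquad Z_j\bar W=Z_j'W=0,\qquad[Z_j,\bar Z_k]=-2i\delta_{jk}\partial_t .
\end{equation}
Let $k=|W|^{-2a}$. For $v\in C_c^\infty(G,\bb C^n)$ and a scalar function $g$ define
\begin{gather*}
V=\sum_jv_jZ_j,\qquad\delta v=\frac1a\sum_jZ_jv_j,\qquad\|g\|_k^2=\iint k\,g(u)\overline{g(u')},\\
\ca B(v)=\iint\frac kW\,v(u)\cdot\overline{v(u')},\qquad\ca H(v)=\|\delta v\|_k^2+2\ca B(v).
\end{gather*}
By (\ref{range}), $k$ and its horizontal derivatives up to order two are locally integrable. This justifies the integrations by parts below.

\begin{lem}\label{l-eig}\emph{[Eigenvalues]}\\
The kernel $k$ is positive definite, and for $v\in C_c^\infty(G,\bb C^n)$,
\begin{equation}\label{flat}
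\|\im\delta v\|_k^2\le\frac{n-2a}{n-a}\,\ca H(v).
\end{equation}
For each $\phi\in C_c^\infty(G,\bb C^n)$ there is $c_\phi>0$ with $\ca H(v)\ge c_\phi|\int_Gv\cdot\bar\phi|^2$ for all such $v$.
\end{lem}
\begin{proof}
Take the Fourier transform in $t$, with frequency $\omega$. Then $Z_j=\partial_{z_j}-\omega\bar z_j$ and $Z_j^*=-\bar Z_j$. The space $L^2(\bb C^n)$ splits into the levels $l=0,1,\dots$ of the twisted Laplacian \cite{thangavelu}. For $\omega>0$, each $Z_j$ raises the level by one, and $\sum Z_jZ_j^*=2\omega l$ on level $l$. For $\omega<0$, each $Z_j$ lowers it by one, and $\sum Z_jZ_j^*=2|\omega|(l+n)$ on level $l$. Complex conjugation reverses $\omega$ and preserves $l$.

Let $x,y>0$ with $x+y<n$, and write
\[
W^{-x}\bar W^{-y}=\frac1{\Gamma(x)\Gamma(y)}\int_0^\infty\!\!\int_0^\infty r^{x-1}r'^{\,y-1}e^{-rW-r'\bar W}dr\,dr'.
\]
The exponential has frequency $\omega=r-r'$. For $\omega>0$, Mehler's formula shows that it acts on level $l$ by $(\pi/2r)^n(r'/r)^l$. A beta integral then gives the classical eigenvalues (cf.\ \cite{cowling}): the operator with kernel $W^{-x}\bar W^{-y}$ acts on level $l$ by
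\[
E_{x,y}(l)=c_n|\omega|^{x+y-n-1}\frac{\Gamma(n+1-x-y)\,\Gamma(y+l)}{\Gamma(x)\Gamma(y)\,\Gamma(n+1-x+l)},\qquad c_n=2\pi(\pi/2)^n,
\]
when $\omega>0$, and by $E_{y,x}(l)$ when $\omega<0$.

The norm $\|\cdot\|_k$ corresponds to $(x,y)=(a,a)$. Interchanging $u$ and $u'$ shows that $\ca B$ is the quadratic form of the operator with $(x,y)=(a,a+1)$. Its eigenvalues are comparable to $(|\omega|(l+1))^{2a-n}$. Thus $\ca B(v)$ is comparable to the squared norm of $L^{a-n/2}v$ in $L^2$, where $L$ is the positive sub-Laplacian. Since $L^{n/2-a}\phi\in L^2$, the last assertion of the lemma follows.

For $\omega>0$, let $g_l^\pm$ be the component of $\delta v$ of frequency $\pm\omega$ and level $l$. It is produced by the component of $v$ of level $l\mp1$, and $g_0^+=0$. The formulas for $\sum Z_jZ_j^*$ give, with $L^2(\bb C^n)$ norms and Plancherel measure $d\omega$,
\[
\ca H(v)\ge\int_0^\infty\sum_lE_{a,a}(l)\Big((1+\kappa_l^+)\|g_l^+\|^2+(1+\kappa_l^-)\|g_l^-\|^2\Big)d\omega .
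\]
Here, with $\kappa=a/(n-2a)\in(0,1)$,
\[
\kappa_l^+=\frac{a^2E_{a,a+1}(l-1)}{\omega l\,E_{a,a}(l)}=\kappa\,\frac{l+n-a}l,\qquad
\kappa_l^-=\frac{a^2E_{a+1,a}(l+1)}{\omega(l+n)E_{a,a}(l)}=\kappa\,\frac{l+a}{l+n},
\]
and the term with $g_0^+$ is omitted. On the other hand,
\[
\|\im\delta v\|_k^2=\frac12\int_0^\infty\sum_lE_{a,a}(l)\,\big\|g_l^+-\overline{g_l^-}\big\|^2d\omega .
\]
Put $b=(l+a)/(l+n)$. Then $\kappa_l^-=\kappa b$ and $\kappa_l^+\ge\kappa/b$, so
\[
\frac1{1+\kappa_l^+}+\frac1{1+\kappa_l^-}\le1+\frac{1-\kappa^2}{1+\kappa^2+\kappa(b+b^{-1})}\le\frac2{1+\kappa}=\frac{2(n-2a)}{n-a},
\]
where the first term is read as $0$ for $l=0$. The Cauchy-Schwarz inequality now gives (\ref{flat}).
\end{proof}

\begin{lem}\label{l-pole}\emph{[Multipolar Positivity]}\\
Let $y_3,\dots,y_N$ lie in the open unit ball of $\bb C^{n+1}$, and put
\[
\Psi(\zeta)=\prod_{l\ge3}|1-\zeta\cdot\bar y_l|^{-2\alpha},\qquad\Phi=|1+w|^{-2\beta}\,\Psi\circ\ca C .
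\]
For each $\phi\in C_c^\infty(G,\bb C^n)$ there is $c_\phi>0$, independent of the points $y_l$, such that all smooth real $f$ on $S$ satisfy
\[
\iint_{S\times S}\frac{\Psi(\zeta)\Psi(\zeta')\,\Omega_f(\zeta,\zeta')}{|1-\zeta\cdot\bar\zeta'|^{2\alpha}}\,d\zeta d\zeta'
\ge c_\phi\Big|\int_G\Phi\sum_j\bar\phi_j\bar Z_j(f\circ\ca C)\Big|^2 .
\]
\end{lem}
\begin{proof}
We may assume that $f$ is constant near the south pole, since $df$ is a bounded a.e.\ limit of differentials of such functions. We write $f$ for $f\circ\ca C$ and put
\[
v_j=\Phi\bar Z_jf,\qquad\psi=\Phi\,\partial_tf .
\]
These are smooth and compactly supported.

\emph{(i) The form in flat coordinates.} Use the lift $\xi=2^{-1/2}(1+w,2z,1-w)$. Then $\langle\xi,\xi'\rangle=W$, and hence
\begin{equation}\label{cay}
(1+w)(1+\bar w')(1-\zeta\cdot\bar\zeta')=2W .
\end{equation}
Using (\ref{rules}) one checks that (\ref{sharp}) is satisfied by $\Phi f^\sharp=(V+i\psi)\xi$. So, up to a positive factor depending only on $n$ and $\alpha$, the left side in the lemma is
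\[
I=\re\iint\frac k{W\bar W}\Big[(VW+i\psi W)(V'\bar W+i\psi'\bar W)-\bar W(V+i\psi)(\bar V'-i\psi')W\Big].
\]
In this formula the fields act on $W$ and $\bar W$ only. By (\ref{rules}),
\[
Vk=-ak\frac{VW}W,\quad\bar V'k=-ak\frac{\bar V'W}W,\quad
VV'k=a^2k\frac{VW}W\frac{V'\bar W}{\bar W},\quad V\bar V'W=-2v\cdot\bar v'.
\]
Integration by parts therefore gives
\[
I=2\ca B(v)+\re\iint k\Big[(\delta v+i\psi)(\delta v'+i\psi')+i\psi'\delta v-i\psi\overline{\delta v'}-\psi\psi'\Big].
\]
Separating the real and imaginary parts of $\delta v$ and completing the square, we find
\begin{equation}\label{I}
I=\ca H(v)-2\|\im\delta v+\psi\|_k^2 .
\end{equation}

\emph{(ii) The weight as an average of single poles.} For $u_0\in G$ put
\[
\delta_{u_0}v=\delta v-\frac{VW(\cdot,u_0)}{W(\cdot,u_0)} .
\]
Let $\mu_y$ be the Poisson-Szeg\H o probability measure on $S$ of a point $y$ of the ball. For fixed $\zeta\in S$, the function $\eta\mapsto\eta/(1-\eta\cdot\bar\zeta)$ is in the Hardy space $H^1$ of the ball, because $n\ge1$. It is thus reproduced by $\mu_y$. By (\ref{cay}) this means that
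\[
V\log\big|(1+w)(1-\ca C(\cdot)\cdot\bar y)\big|^2=\int_S\frac{VW(\cdot,\ca C^{-1}\eta)}{W(\cdot,\ca C^{-1}\eta)}\,d\mu_y(\eta).
\]
Since $\gamma+(N-2)\alpha=\beta$, the measure $\beta^{-1}(\gamma\mu_0+\alpha\sum_{l\ge3}\mu_{y_l})$ is a probability measure. Let $\nu$ be its image on $G$ under $\ca C^{-1}$. Then
\[
V\log\Phi=-\beta\int_G\frac{VW(\cdot,u_0)}{W(\cdot,u_0)}\,d\nu(u_0).
\]
As $f$ is real, (\ref{rules}) gives $a\im\delta v=-n\psi+\im V\log\Phi$. We solve for $\psi$ and use $\beta=n-a$ to get
\begin{equation}\label{avg}
\im\delta v+\psi=\frac{n-a}n\int_G\im\delta_{u_0}v\,d\nu(u_0).
\end{equation}

\emph{(iii) One pole.} We claim that for every $u_0\in G$ and every $v\in C_c^\infty(G,\bb C^n)$,
\begin{equation}\label{one}
\|\im\delta_{u_0}v\|_k^2\le\frac{n-2a}{n-a}\,\ca H(v).
\end{equation}
By left translation we may take $u_0=0$, so that $W(\cdot,u_0)=w$. We may also assume that $v$ vanishes near $0$. Indeed, cut $v$ off in a ball about $0$ whose radius tends to $0$. Since $Q>2$, the functions $v$, $\delta v$ and $\delta_0v$ converge in $L^2$ with fixed compact support, and both sides of (\ref{one}) are continuous under this convergence.

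Integration by parts and (\ref{rules}) give
\[
\|\delta v\|_k^2=\iint k\Big(\frac{a+1}a\frac{VW\,\bar V'W}{W^2}-\frac1a\frac{V\bar V'W}W\Big).
\]
Adding $2\ca B(v)=-\iint k\,V\bar V'W/W$, we obtain
\begin{equation}\label{H}
\ca H(v)=-\frac{a+1}a\iint k\,V\bar V'\log W .
\end{equation}
Let $\iota$ be the CR inversion $(z,w)\mapsto(z/w,1/w)$ of $G\setminus\{0\}$. It satisfies $W(\iota u,\iota u')=W/(w\bar w')$. Define $\tilde v\in C_c^\infty(G,\bb C^n)$ by requiring
\[
\int_G\tilde Vg=\int_G|w|^{-2a}\,V(g\circ\iota)\qquad\text{for all smooth }g .
\]
This is possible because $\iota$ preserves the span of the $Z_j$. We have $k(\iota u,\iota u')=|w|^{2a}|w'|^{2a}k$, and the mixed derivative in (\ref{H}) annihilates $\log w$ and $\log\bar w'$. Hence $\ca H(\tilde v)=\ca H(v)$. Integrating by parts in the definition of $\tilde v$ gives
\[
\int_Gg\,\delta\tilde v=\int_G(g\circ\iota)\,|w|^{-2a}\,\delta_0v ,
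\]
and so $\|\im\delta\tilde v\|_k=\|\im\delta_0v\|_k$. Thus (\ref{one}) is the inequality (\ref{flat}) for $\tilde v$.

\emph{(iv) Conclusion.} Apply Minkowski's inequality for $\|\cdot\|_k$ to (\ref{avg}), and then use (\ref{one}). By (\ref{I}),
\[
I\ge\Big(1-\frac{2(n-a)(n-2a)}{n^2}\Big)\ca H(v).
\]
For $a<n/3$, the coefficient is positive exactly when $a>\frac{3-\sqrt5}4n$. This is the source of the lower bound in (A). The last assertion of Lemma \ref{l-eig} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-isv}]
Let $f\ge0$ be smooth. Apply Lemma \ref{l-pole} with $y_l=r\zeta_l$, $r<1$. Multiply by
\[
\prod_{3\le l<m}d_S(\zeta_l,\zeta_m)^{-\ell}\prod_{l\ge3}f(\zeta_l)\ \ge\ \prod_{l\ge3}f(\zeta_l)
\]
and integrate in $\zeta_3,\dots,\zeta_N$. Now let $r\uparrow1$. On the left, $\Omega_f$ is bounded and $|1-r\zeta\cdot\bar\zeta_l|\ge\frac12|1-\zeta\cdot\bar\zeta_l|$. So dominated convergence and Lemma \ref{l-cas} give a positive multiple of $\Delta(f)$. On the right we keep only the set $E_\phi$ of those $(\zeta_3,\dots,\zeta_N)$ with no $\zeta_l$ in $\ca C(\operatorname{supp}\phi)$, and we use Fatou's lemma. The result is
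\begin{equation}\label{last}
\Delta(f)\ge c_\phi\int_{E_\phi}\Big|\int_G(f\circ\ca C)\sum_j\bar Z_j(\Phi\bar\phi_j)\Big|^2\prod_{l\ge3}f(\zeta_l)\,d\zeta_l ,
\end{equation}
where $\Phi$ is now formed with $y_l=\zeta_l$. Since $M<\infty$, the functional $\Delta$ is continuous on $L^p$. By approximation and Fatou's lemma, (\ref{last}) holds for all $f\ge0$ in $L^p(S)$. In particular $\Delta(f)\ge0$.

Constants give $\Delta=0$ by Lemma \ref{l-cas}. Conversely, let $\Delta(f)=0$ with $f\ne0$. Choose a countable family of test functions $\phi$ that is $C^1$-dense in $C_c^\infty(U,\bb C^n)$ for every open $U\subset G$. By (\ref{last}), there is one choice of $(\zeta_3,\dots,\zeta_N)$ for which the inner integral vanishes for all members of the family supported away from these points. There $\Phi$ is smooth and positive. Hence $\bar Z_j(f\circ\ca C)=0$ in the sense of distributions outside a finite set. As $f$ is real, $Z_j(f\circ\ca C)=0$ as well, and then $\partial_t(f\circ\ca C)=0$ by (\ref{rules}). The complement of a finite subset of $G$ is connected, so $f$ is constant.
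\end{proof}

\end{document}
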